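# Short proofs of the double-arc perimeter inequality, and of regularity and rigidity for symmetric Gaussian minimizers

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barchiesi, Cagnetti and Julin proved that the double-arc rearrangement does not increase the Gaussian perimeter of a set symmetric in the coordinate hyperplanes, and gave necessary conditions for equality. We derive their theorem from one chain of three inequalities between measures. We also give short proofs of their two accompanying theorems, on the regularity and rigidity of minimizers.

## 1. Introduction

Let $n\ge2$. Write points of $\mathbb R^n$ as $X=(x,y)\in\mathbb R^2\times\mathbb R^{n-2}$, with $x=(r\cos\theta,r\sin\theta)$. Put $z=\Pi(X)=(r,y)$, $U=(0,\infty)\times\mathbb R^{n-2}$ and $\mathbb T=\mathbb R/2\pi\mathbb Z$. We identify $\{x\ne0\}$ with $U\times\mathbb T$.

The Gaussian perimeter of $E$ in a Borel set $S$ is
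$$P_\gamma(E;S)=(2\pi)^{-(n-1)/2}\int_{\partial^*E\cap S}e^{-|X|^2/2}\,d\mathcal H^{n-1}.$$
In the orthonormal cylindrical frame, the outer normal is $\nu=(\nu_z,\nu_\theta)$, where $\nu_z=(\nu_r,\nu_y)$. A set or function is *symmetric* if it is invariant under all $n$ coordinate reflections.

For a Borel set $E$, define
$$\xi(z)=\int_{\mathbb T}\chi_E(z,\theta)\,d\theta,\qquad \beta=\frac\xi4,\qquad \mu=\frac{re^{-r^2/2}}{\sqrt{2\pi}}\,\xi,\qquad \Omega=\{0<\beta<\pi/2\}.$$
The *double-arc rearrangement* of $E$ is
$$F_\mu=\{(z,\theta):d(\theta)<\beta(z)\},\qquad d(\theta)=\operatorname{dist}(\theta,\pi\mathbb Z).$$

The main theorem is [BCJ, Theorem 1].

**Theorem A.** *Let $E$ be a symmetric set of finite Gaussian perimeter. Then $\mu\in BV_{\rm loc}(U)$, the set $F_\mu$ has finite Gaussian perimeter, and*
$$P_\gamma(F_\mu;\Pi^{-1}B)\le P_\gamma(E;\Pi^{-1}B)\qquad\text{for every Borel }B\subset U.$$
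*If equality holds, then for almost every $z\in B$:*

1. *up to a null set, the slice $E_z$ is $(F_\mu)_z$ or its rotation by $\pi/2$;*
2. *$\nu_r$, $|\nu_\theta|$ and $\nu_y$ are constant on $(\partial^*E)_z$.*

A *minimizer* is a set of least Gaussian perimeter among symmetric sets of the same Gaussian measure $\gamma(E)$. We identify it with its set $E^{(1)}$ of points of density one. The next two statements are [BCJ, Theorems 2 and 3].

**Theorem B.** *A minimizer $E$ is open, $\partial E\setminus\partial^*E\subset\{0\}$, and $\partial E$ is a real analytic hypersurface outside the origin.*

**Theorem C.** *Let $E$ be a minimizer, $F=F_\mu^{(1)}$, and $R$ the clockwise rotation by $\pi/2$ in the $x$-plane. Then $E=F$ or $E=R(F)$, and $\Omega$ is open and connected. Exactly one of the following holds:*

1. *$E$ is invariant under rotations of the $x$-plane, and $\Omega=\emptyset$;*
2. *$\nu_\theta\neq0$ everywhere on $M^+=\partial E\cap\{x_1>0,\ x_2>0\}$, and $\Pi(M^+)=\Omega\ne\emptyset$.*

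### Previous work

The only proofs of these theorems that I know are in [BCJ]. Milman [Mi] has since classified the minimizers for $n=2$, using results of [BCJ].

The rearrangement goes back to Bonnesen. The proof of Theorem A in [BCJ] follows the scheme of [CCF, BCF, CPS]. It uses Vol'pert's theorem on slices of the reduced boundary, the coarea formula on that boundary, formulas for $\nabla\xi$ in terms of the normals of $E$ and $F_\mu$, and a seven-step estimate with test fields.

For the related single-arc symmetrization, Perugini [Pe] gave a more direct proof based on a measure associated with the distribution function. It rests on a pointwise symmetry theorem for the measure-theoretic normal of the rearranged set. Morgan, Howe and Harman [MHH] prove symmetrization inequalities in warped products with density.

### What is new

The contribution is the proofs.

* **Theorem A** (Section 2, independent of the rest). Like Perugini, we compare measures on the space of slices, and like [CCF], we smooth $\xi$. The simplification is that one explicit approximation of $\chi_{F_\mu}$ gives the sharp bound on its perimeter directly. We need no Vol'pert theorem, no coarea formula, no formula for $\nabla\xi$, and no information about the normal of $F_\mu$.
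* **Theorem B** (Sections 3 and 4). In [BCJ], singularities are excluded by a logarithmic gradient estimate, propagation of singularities along lines, a sliding argument, and an adaptation of Heilman's convexity theorem [He]. We replace these by one mean value inequality and a short computation for cylinders.
* **Theorem C** (Section 5). Analytic continuation replaces the analysis of every individual slice.

No result of [BCJ] and no symmetrization inequality is assumed.

## 2. Proof of Theorem A

Write $F=F_\mu$, and let $\Pi_\#$ denote push-forward of measures.

### Polar coordinates

A vector field with cylindrical components $r^{-1}(\psi,\eta)$ has divergence $r^{-1}(\operatorname{div}_z\psi+r^{-1}\partial_\theta\eta)$, and $dX=r\,dz\,d\theta$. Hence a set $G$ has locally finite perimeter in $\{x\ne0\}$ exactly when $\chi_G\in BV_{\rm loc}(U\times\mathbb T)$. In that case the Gauss–Green formula reads
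$$(D_z\chi_G,\ r^{-1}D_\theta\chi_G)=-(\nu_z,\nu_\theta)\,s_G,\qquad s_G:=r^{-1}\mathcal H^{n-1}|_{\partial^*G}.\tag{1}$$
Set $m_G=\Pi_\#s_G$. Then
$$P_\gamma(G;\Pi^{-1}B)=\int_B\omega\,dm_G,\qquad \omega(z):=(2\pi)^{-(n-1)/2}\,re^{-|z|^2/2}>0.\tag{2}$$

Let $N_G(z)$ be the essential variation of $\chi_G(z,\cdot)$ on $\mathbb T$, that is, its number of jumps. The variation of a $BV$ function in a coordinate direction is the integral of its variations along the lines in that direction [AFP, Theorem 3.103]. Thus
$$\Pi_\#|D_\theta\chi_G|=N_G\,dz.\tag{3}$$

Testing with functions independent of $\theta$ gives $D\xi=\Pi_\#D_z\chi_E$. So $\xi$, and hence $\mu$, belongs to $BV_{\rm loc}(U)$. For a locally integrable $N\ge0$, define the vector measure
$$T[N]=(D\xi,\ r^{-1}N\,dz).$$
In terms of the Lebesgue decomposition $D\xi=\nabla\xi\,dz+D^s\xi$, its total variation is
$$|T[N]|=\sqrt{|\nabla\xi|^2+N^2/r^2}\;dz+|D^s\xi|.\tag{4}$$
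We prove the chain
$$\boxed{\,m_F\ \le\ |T[N_F]|\ \le\ |T[N_E]|\ \le\ m_E.\,}\tag{5}$$

### The right inequality

The field $V=(-\nu_z,|\nu_\theta|)$ on $\partial^*E$ has unit length. By (1) and (3),
$$T[N_E]=\Pi_\#(Vs_E).\tag{6}$$
The triangle inequality gives $|T[N_E]|\le m_E$.

### The middle inequality

For $z\in\Omega$, the function $\chi_E(z,\cdot)$ is $\pi$-periodic and not a.e. constant, so it jumps at least twice per period. Hence $N_E\ge4=N_F$ on $\Omega$. Outside $\Omega$ both functions vanish. Now use (4).

### The left inequality

Let $\rho_\varepsilon$ be an even, nonnegative mollifier on $\mathbb R^{n-1}$. Let $S_\varepsilon:\mathbb R\to[0,1]$ be smooth and nondecreasing, with $S_\varepsilon(-\varepsilon)=0$ and $S_\varepsilon(\varepsilon)=1$. The locally Lipschitz functions
$$f_\varepsilon(z,\theta)=S_\varepsilon\big((\rho_\varepsilon*\beta)(z)-d(\theta)\big)$$
converge to $\chi_F$ almost everywhere.

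We have $|d'|=1$ a.e., and $\int_{\mathbb T}S_\varepsilon'(b-d(\theta))\,d\theta\le4$ for every $b\in\mathbb R$. Therefore, for $c\in\{0,1\}$,
$$\int_{\mathbb T}\big|(\nabla_zf_\varepsilon,\ c\,r^{-1}\partial_\theta f_\varepsilon)\big|\,d\theta
\ \le\ \big|(\rho_\varepsilon*D\xi,\ 4c/r)\big|
\ \le\ \rho_\varepsilon*|T[4c]|.$$
The last step uses the triangle inequality and $1/r\le\rho_\varepsilon*(1/r)$, which holds by convexity.

Integrate against a nonnegative function in $C_c(U)$ and let $\varepsilon\to0$. By lower semicontinuity of total variation, $\chi_F\in BV_{\rm loc}(U\times\mathbb T)$ and
$$\Pi_\#\big|(D_z\chi_F,\ c\,r^{-1}D_\theta\chi_F)\big|\le|T[4c]|.$$
On $\Omega$, where $N_F=4$, take $c=1$. Over $U\setminus\Omega$, where $N_F=0$, the measure $D_\theta\chi_F$ vanishes by (3), so take $c=0$. In both cases the left side is $m_F$. This proves (5), and with (2) the perimeter inequality.

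### The axis

Multiply $\chi_F$ by a cutoff that vanishes for $r<\varepsilon$, equals $1$ for $r>2\varepsilon$, and has gradient $O(1/\varepsilon)$. On a bounded set this adds only $O(\varepsilon)$ to the variation. By lower semicontinuity, $F$ has locally finite perimeter in $\mathbb R^n$. The axis $\{x=0\}$ is $\mathcal H^{n-1}$-null, so $P_\gamma(F)\le P_\gamma(E)<\infty$.

### Equality

If the two perimeters over $B$ are equal, all four measures in (5) agree on $B$.

By (4), $N_E=4$ a.e. on $B\cap\Omega$. A symmetric slice cannot jump at a multiple of $\pi/2$, so such a slice has exactly one jump in each open quadrant. Its part in the first quadrant is then $(0,\beta)$ or $(\pi/2-\beta,\pi/2)$. This is assertion 1, which is trivial outside $\Omega$.

Next write $T[N_E]=g\,m_E$, so that $|g|=1$ holds $m_E$-a.e. on $B$. Expanding the square and using (6),
$$\int_{\Pi^{-1}B}\omega\,|V-g\circ\Pi|^2\,ds_E=\int_B\omega\,(1-|g|^2)\,dm_E=0.$$
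Thus $V=g\circ\Pi$ on $\partial^*E\cap\Pi^{-1}B$, outside an $\mathcal H^{n-1}$-null set $Z$. Since $\Pi$ is Lipschitz, $\Pi(Z)$ is Lebesgue-null. For $z\in B\setminus\Pi(Z)$, the field $V$ is constant on all of $(\partial^*E)_z$. This is assertion 2. ∎

## 3. Standard facts about minimizers

From now on $E$ is a minimizer with $0<\gamma(E)<1$, the other cases being trivial. Its complement is also a minimizer. Put
$$M=\partial^*E,\qquad \Sigma=\partial E\setminus M,\qquad O=(0,\infty)^n,\qquad \nu_i=\nu\cdot e_i,\qquad h=X\cdot\nu.$$
This section collects classical background, which [BCJ] also uses.

**Partial regularity.** A symmetric set has equal traces on the two sides of a coordinate hyperplane, so it has no perimeter there. Hence $E$ minimizes relative Gaussian perimeter in each open orthant, given its measure in that orthant.

The usual volume-fixing variations [Ma, Lemma 17.21 and Example 21.3] give a constant $\Lambda$ such that
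$$P_\gamma(E;O)\le P_\gamma(G;O)+\Lambda\,\gamma((E\triangle G)\cap O)$$
whenever $E\triangle G$ is compactly contained in a sufficiently small ball $B_t\subset\mathbb R^n$. Summing the corresponding inequalities over all orthants gives $P_\gamma(E)\le P_\gamma(G)+\Lambda\gamma(E\triangle G)$, with no symmetry required of $G$. Since the density is smooth and positive, the Euclidean perimeter satisfies, locally uniformly,
$$P(E;B_t)\le Ct^{n-1},\qquad P(E;B_t)\le P(G;B_t)+Ct^n.$$

The regularity theorem for such almost minimizers ([Ta]; see also [Ma, Part III]) states the following.

* $E$ is open, $\partial E=\overline M$, and $M$ is a $C^{1,\alpha}$ hypersurface, relatively open in $\partial E$.
* $\Sigma$ is empty for $n\le7$, and otherwise has Hausdorff dimension at most $n-8$.
* Blow-ups at $p\in\partial E$ exist and are nontrivial perimeter-minimizing cones. If one is a half-space, then $p\in M$.

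We use a familiar consequence:

**(R)** *If $p\in\partial E$ and $\nu\cdot e\ge c>0$ on $M$ near $p$, for a fixed vector $e$, then $p\in M$.*

Indeed, $D_{e'}\chi_E\le0$ near $p$ whenever $|e'-e|<c$. A blow-up cone inherits this property, so it is the subgraph of a Lipschitz, $1$-homogeneous weak solution of the minimal surface equation. By the De Giorgi–Nash theorem that solution is $C^1$, hence linear.

**Variations.** Let $A=\nabla\nu$ be the second fundamental form and $H=\operatorname{tr}A$. From now on gradients are tangential, and unmarked integrals are over $M$ against the finite measure $\sigma=e^{-|X|^2/2}\mathcal H^{n-1}|_M$.

Averaging a vector field over the reflections does not change the first variations of perimeter and measure at $E$. Therefore $H=h+\lambda$ weakly on all of $M$, for a constant $\lambda$. By elliptic regularity [Mo], $M$ is analytic.

Symmetric normal variations preserve symmetry, so the second variation formula [BBJ, Proposition 3] gives
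$$q(\varphi):=\int\big(|\nabla\varphi|^2-|A|^2\varphi^2\big)\ \ge\ \int\varphi^2\tag{7}$$
for symmetric $\varphi\in\mathrm{Lip}_c(M)$ with $\int\varphi=0$.

The operator $\mathcal L=\Delta_M-X\cdot\nabla$ satisfies $\int f\mathcal Lg=-\int\nabla f\cdot\nabla g$ for compactly supported $f$. From $\Delta_MX=-H\nu$ and $\Delta_M\nu=\nabla H-|A|^2\nu$ we get
$$\mathcal LX=-X-\lambda\nu,\qquad \mathcal L\nu=-|A|^2\nu.\tag{8}$$
Put $J=\mathcal L+|A|^2$. The product rule gives $J(X_i\nu_j)=-X_i\nu_j-\lambda\nu_i\nu_j+2A(e_i^\top,e_j^\top)$. Taking the trace and the antisymmetric part,
$$Jh=h+\lambda,\qquad Ju=-u\quad\text{for }u:=X_1\nu_2-X_2\nu_1=r\nu_\theta.\tag{9}$$

Let $w$ be smooth on $M$, let $D$ be a union of components of $\{w\ne0\}$, and let $g\in\mathrm{Lip}_c(M)$. Integrating $\mathcal Lw$ against the Lipschitz function $g^2w\chi_D$ gives
$$\int|\nabla(gw\chi_D)|^2=\int_D\big(w^2|\nabla g|^2-g^2w\,\mathcal Lw\big).\tag{10}$$

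**Cutoffs.** There are symmetric $\zeta_k\in\mathrm{Lip}_c(M)$ with values in $[0,1]$, eventually equal to $1$ on each compact subset of $M$, such that
$$\int(1+|X|^2)\,|\nabla\zeta_k|^2\to0.\tag{11}$$
To construct them, cover $\Sigma\cap\overline B_{2k}$ by a finite symmetric family of balls $B_{t_j}(p_j)$ with $p_j\in\Sigma$, $t_j<1/k$, and $\sum t_j^{n-3}$ as small as we please. Set
$$\zeta_k=\min\Big\{1,\ (2-|X|/k)_+,\ \min_j\,(|X-p_j|/t_j-1)_+\Big\}.$$
The integral in (11) is at most $5\sigma(\{|X|\ge k\})+C_k\sum t_j^{n-3}$.

**Charts.** If $p\in M$ and $p_i=0$, then $\nu_i(p)=0$ by symmetry. So the coordinates that vanish at $p$ form part of a chart of $M$ near $p$. It follows that:

* the reflections of $M\cap O$ cover a dense subset of $M$ of full measure;
* $\nu_i/X_i$ extends smoothly to $M$;
* $M\cap\overline O$ is a manifold with corners with interior $M\cap O$, so one is connected if and only if the other is.

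## 4. Proof of Theorem B

The first lemma is the nodal domain argument of [BCJ].

**Lemma 1.** *The set $M\cap O$ is connected. For each $i$, either $\nu_i\equiv0$, or one of $\pm\nu_i$ is positive a.e. on $M\cap\{X_i>0\}$.*

*Proof.* Let $w=1$ or $w=\nu_i$, so that $wJw\ge0$. We claim that $\{w\ne0\}$ is not the disjoint union of two nonempty symmetric open sets $D_1,D_2$.

Otherwise, take $\varphi_k=\zeta_k|w|(\chi_{D_1}-c_k\chi_{D_2})$, with $c_k$ chosen so that $\int\varphi_k=0$. The $c_k$ have a finite positive limit. By (10), $q(\varphi_k)\le C\int|\nabla\zeta_k|^2\to0$, whereas $\int\varphi_k^2$ has a positive limit. This contradicts (7).

For $w=1$, the claim shows that $M\cap\overline O$ is connected, and hence so is $M\cap O$. For $w=\nu_i$, apply it to the sets $\{\pm X_i\nu_i>0\}$. One of them is empty. By analyticity on $M\cap O$ and symmetry, $\nu_i$ vanishes either identically or only on a null set. ∎

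The next lemma is the key step. It is a qualitative form of the Harnack inequality of Bombieri and Giusti [BG]. Because we need no control of the constant, a De Giorgi truncation and the mean value inequality of Michael and Simon [MS] suffice. We prove the version of that inequality that we need.

**Lemma 2.** *Let $W\subset\mathbb R^n$ be open and let $w$ be smooth on $M\cap W$. Suppose that $w>0$ a.e., and that $\mathcal Lw\le0$ on $\{w<\delta\}$ for some $\delta>0$. Then near each $p\in\partial E\cap W$, singular or not, $w$ is bounded below by a positive constant.*

*Proof.* For $K>1/\delta$, put $v=v_K=\frac13(1-Kw)_+^3$. Then $0\le v\le\frac13$ and
$$\mathcal Lv\ge2K^2(1-Kw)_+|\nabla w|^2\ge|\nabla v|^2.$$
Let $0\le\psi\in C_c^2(W)$. Multiply by $\zeta_k^2\psi$ and integrate by parts twice:
$$\int v\,\big(\zeta_k^2\mathcal L\psi+2\zeta_k\nabla\zeta_k\cdot\nabla\psi\big)
\ge\int\psi\,\big(\zeta_k^2|\nabla v|^2+2\zeta_k\nabla\zeta_k\cdot\nabla v\big)
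\ge-\int\psi\,|\nabla\zeta_k|^2.$$
By (8), $\mathcal L\psi$ is bounded. So (11) gives
$$\int v\,\mathcal L\psi\ge0.\tag{12}$$

Fix $t_0>0$ with $\overline B_{2t_0}(p)\subset W$. For $a\in M\cap B_{t_0}(p)$ and $0<t\le t_0$, put
$$s=\frac{|X-a|^2}{t^2},\qquad \psi=(1-s)_+^3,\qquad I(t)=t^{1-n}\int v\,(1-s)_+^2.$$
We have $|\nabla s|^2\le4s/t^2$. By (8), $\mathcal Ls\ge2(n-1-Ct)/t^2$ on $\{s\le1\}$, where $C=|p|+2t_0+|\lambda|$. Thus (12) yields
$$0\le\frac{t^2}6\int v\,\mathcal L\psi\le\int v\,\big[4s(1-s)_+-(n-1-Ct)(1-s)_+^2\big]=t^n\,(I'+CI).$$
So $e^{Ct}I(t)$ is nondecreasing. Since $a$ is a regular point, $I(0+)=c_ne^{-|a|^2/2}v(a)$ with $c_n>0$. Hence
$$\sup_{M\cap B_{t_0}(p)}v_K\le C'\int_{M\cap B_{2t_0}(p)}v_K\,d\sigma,$$
with $C'$ independent of $K$.

Since $w>0$ a.e., the right side tends to $0$ as $K\to\infty$. For large $K$ we obtain $v_K<1/24$, that is, $w>1/(2K)$, on $M\cap B_{t_0}(p)$. ∎

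For cylinders we borrow the test factor $t^2-1$ from Heilman [He].

**Lemma 3.** *If $E\times\mathbb R$ is a minimizer, then $E$ is a minimizer with no singular points.*

*Proof.* Comparison with products $G\times\mathbb R$ shows that $E$ is a minimizer. Passing to the complement reverses the sign of $\lambda$, so assume $\lambda\le0$.

Apply (7) on $M\times\mathbb R$ to $f(X)g(t)$, with $g$ even, compactly supported and of Gaussian mean zero. Let $g$ tend to $t^2-1$ in the Gaussian $H^1$ norm. The limit satisfies $\int g'^2d\gamma=2\int g^2d\gamma$, so
$$q(f)+\int f^2\ge0\qquad\text{for all symmetric }f\in\mathrm{Lip}_c(M).\tag{13}$$

*Case $\lambda<0$.* Let $D=\{h<0\}$ and $f=\zeta_kh\chi_D$. By (9), (10) and (13),
$$\int_D\zeta_k^2\,\lambda h\le\int_Dh^2|\nabla\zeta_k|^2\to0.$$
Since $\lambda h>0$ on $D$, the set $D$ is empty. So $h\ge0$, and (9) gives $\mathcal Lh\le h+\lambda<0$ on $\{h<|\lambda|\}$. In particular $h$ has no zero, since $\mathcal Lh\ge0$ at a minimum.

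By Lemma 2, $X\cdot\nu\ge c>0$ near any given $p\in\partial E$. Then $p\cdot\nu\ge c/2$ in a smaller neighbourhood, and (R) applies.

*Case $\lambda=0$.* Now $\mathcal LX_i=-X_i$. Apply (10) with $w=X_i$, $D=\{X_i\ne0\}$ and $g=\zeta_k\nu_i/X_i$, and sum over $i$:
$$\sum_i\int X_i^2\,\Big|\nabla\frac{\zeta_k\nu_i}{X_i}\Big|^2=\int\big(|\nabla\zeta_k|^2+(|A|^2-1)\zeta_k^2\big)\le2\int|\nabla\zeta_k|^2\to0.$$
The inequality is (13) for $f=\zeta_k$. So each $\nu_i/X_i$ is constant on $M\cap O$, and by symmetry on $M$. Thus $\nu$ extends continuously to $\partial E$, and (R) applies at every point $p$ with $e=\nu(p)$. ∎

**Proof of Theorem B.** Let $p\in\partial E\setminus\{0\}$. By symmetry, assume $p_i>0$ for some $i$.

If $\nu_i\equiv0$, then $D_i\chi_E=0$. So $E$ is a cylinder, and $p\in M$ by Lemma 3.

Otherwise, by Lemma 1, one of $w=\pm\nu_i$ is positive a.e. on $M\cap\{X_i>0\}$. There $\mathcal Lw=-|A|^2w\le0$. Lemma 2 and (R) give $p\in M$. ∎

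## 5. Proof of Theorem C

The set $F=F_\mu^{(1)}$ is symmetric and has the same Gaussian measure as $E$. By Theorem A it is a minimizer, and equality holds in that theorem with $B=U$. By Theorem B, $M^+\subset M$. Recall that $u=r\nu_\theta$.

If $u\equiv0$, then $D_\theta\chi_E=0$ by (1). So $E=E^{(1)}$ is invariant under rotations of the $x$-plane, $\Omega=\emptyset$, and $E=F$.

Otherwise $u(p)\ne0$ for some $p\in M\cap O$. Exchanging $x_1$ and $x_2$ turns $E$ into $R(E)=R^{-1}(E)$, preserves $\mu$, and reverses the sign of $u$. So we may assume $u(p)>0$.

**Step 1: $E=F$.** Near $p$, the set $E$ has the form $\{\theta<b(z)\}$, with $b$ smooth and $0<b<\pi/2$. Assertion 1 of Theorem A forces $b=\beta$ a.e. near $\Pi(p)$. Hence $E=F$ near $p$.

By Theorem B and Lemma 1, both $\partial E\cap O$ and $\partial F\cap O$ are connected analytic hypersurfaces, closed in $O$. They share an open piece with the same orientation, so by analytic continuation they coincide as oriented hypersurfaces. Thus $\chi_E-\chi_F$ is constant in $O$, and it vanishes near $p$. By symmetry, $E=F$.

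**Step 2: transversality.** Now $\chi_E$ agrees a.e. with a function that is nonincreasing in $\theta\in(0,\pi/2)$. So $u\ge0$ on $M^+$ by (1). By analyticity and symmetry, $u>0$ a.e. there, and $\mathcal Lu\le0$ there by (9). Lemma 2 gives $u>0$ everywhere on $M^+$.

Consider the open quarter circle over $z\in U$. If it misses $\partial E$, then $\beta(z)\in\{0,\pi/2\}$. If it meets $\partial E$, it crosses transversally, so $z\in\Omega$. Hence $\Omega=\Pi(M^+)\ne\emptyset$. This set is open, because $\Pi|_{M^+}$ is a local diffeomorphism.

**Step 3: $\Omega$ is connected.** The set $S=M^+\cap\overline O$ lies between $M\cap O$ and its closure, so it is connected. The set $M^+$ is the union of the images of $S$ under sign changes of the $y$-coordinates. It therefore suffices to show that $S$ meets each hyperplane $\{y_j=0\}$. By the charts of Section 3, it is enough that $M$ does. For $n=2$ there is nothing to prove.

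Suppose that $M$ misses $\{y_j=0\}$. We use a comparison from [BCJ]. The connected set $\{y_j=0\}\setminus\{0\}$ misses $\partial E$, so it lies in one of $E$ and $\mathbb R^n\setminus\overline E$. Let $G$ be the other one, which is a minimizer. Then $G^+=G\cap\{y_j>0\}$ has half the Gaussian measure and half the Gaussian perimeter of $G$.

Comparing $G$ with the set $\{|y_j|>a\}$ of the same measure gives
$$\gamma(G^+)=\gamma(\{y_j>a\}),\qquad P_\gamma(G^+)\le P_\gamma(\{y_j>a\}).$$
Half-spaces are the only minimizers of Gaussian perimeter among all sets of given measure [CK]. So $G^+$ is a half-space. It lies in $\{y_j>0\}$, so it equals $\{y_j>a\}$. But then $u\equiv0$, a contradiction. ∎
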